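\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{Finite $G$-families of quandles and the classification of handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that cocycle invariants of finite $G$-families of quandles
determine every handlebody-knot of genus at least two whose exterior is
boundary-irreducible and contains no essential $I$-bundle of negative
Euler characteristic.
The condition on $I$-bundles cannot be removed: we construct chiral
handlebody-knots with boundary-irreducible exteriors whose chiralities
no finite $G$-family detects.
\end{abstract}

\section{Introduction}

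The fundamental quandle of Joyce \cite{Joyce} and Matveev \cite{Matveev}
classifies knots up to orientations, but what one computes in practice
are colorings by finite quandles and their cocycle invariants
\cite{CJKLS}.
Ishii, Iwakiri, Jang and Oshiro carried these over to handlebody-knots,
that is, to handlebodies in $S^3$ considered up to
orientation-preserving homeomorphisms of $S^3$.
They obtained six invariants from a $G$-family of quandles
\cite[Theorem 5.5]{IIJO}, and proved nine handlebody-knots chiral with a
$\Z_3$-valued cocycle of Nosaka \cite{Nosaka}.
The construction has since been extended to multiple conjugation
quandles \cite{CIST,Ishii15}.
Chirality remains hard to decide in general; see \cite{BPPW} for recent
results.

In this paper, we study how much the finite $G$-families see when they
are taken together.
We call an essential $I$-bundle of negative Euler characteristic in the
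exterior a \textit{page}.
Let $H$ be a handlebody-knot of genus at least two whose exterior is
$\partial$-irreducible and has no page.
This includes all handlebody-knots whose exteriors are hyperbolic with
totally geodesic boundary, and it allows essential annuli and tori.
We show that the numbers of colorings by finite $G$-families determine
$H$ among all handlebody-knots up to mirror image, and that the cocycle
invariants determine $H$ itself (Theorem~\ref{thm:main}).
The weakest of the six invariants is enough, with values in $\Z_3$ and
without region colors.
In particular, it detects the chirality of every chiral handlebody-knot
of this kind.

One would like to have this for all $\partial$-irreducible exteriors.
We show that it is false.
There are infinitely many chiral handlebody-knots of genus seven, with
$\partial$-irreducible atoroidal exteriors, which share all six
invariants with their mirror images for every finite $G$-family, every
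finite set of region colors and every cocycle
(Theorem~\ref{thm:example}).
We do not decide exactly which handlebody-knots with pages are
determined, and we make no claim about infinite $G$-families.

The closest earlier results are the following.
Bellettini, Paolini and Wang \cite{BPW} gave a complete invariant
consisting of the infinite groups of a surface and its two sides,
together with the intersection form, and derived computable invariants
from it.
For classical links, Darn\'e \cite{Darne} showed that finite quandle
colorings are equivalent to the profinite peripheral system.
Biswas and Singh \cite{BS} showed that this system determines an
oriented knot, using Xu's rigidity theorem \cite{Xu}.
Theorem~\ref{thm:main} relies on the preprints \cite{BS,Xu}, while
Theorems~\ref{thm:peripheral} and~\ref{thm:example} do not.
Two difficulties are new in higher genus.
A $G$-family allows a meridian to take any value in $G$, so that its
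colorings do not directly count the finite quotients of the peripheral
system.
Also, a profinite isomorphism may twist the boundary by a profinite
amount along an annulus.
We meet the first with an action on a profinite tree, and the second
with equations in a free group.

The sections are arranged as follows.
Section~\ref{sec:colorings} describes colorings by homomorphisms, and
Section~\ref{sec:cocycle} gives the families and cocycles which we use.
In Section~\ref{sec:peripheral}, we recover the profinite peripheral
system from them.
In Section~\ref{sec:twists}, we describe the isomorphisms of such
systems.
We prove the classification in Section~\ref{sec:complete} and construct
the examples in Section~\ref{sec:example}.

\section{Colorings and homomorphisms}
\label{sec:colorings}

We recall what we need from \cite{IIJO}.
For a group $G$, a \textit{$G$-family of quandles} is a non-empty set
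$X$ with operations $*^g$ ($g\in G$) such that
\begin{gather*}
x*^gx=x=x*^1y,\qquad x*^{gh}y=(x*^gy)*^hy,\\
(x*^gy)*^hz=(x*^hz)*^{h^{-1}gh}(y*^hz).
\end{gather*}
It is \textit{finite} if both $G$ and $X$ are finite.
Put $Q=X\times G$ and $(x,g)*(y,h)=(x*^hy,h^{-1}gh)$.

Let $D$ be a diagram of an oriented trivalent spine of a handlebody-knot
$H$.
The normal of an arc points to its left.
An \textit{$X$-coloring} labels the arcs by elements of $Q$ subject to
two rules.
A color $q$ changes to $q*q'$ on passing under an arc colored $q'$ in
the direction of its normal.
At a vertex, the $X$-components agree and the $G$-components satisfy the
Wirtinger relation.
Thus the $G$-components define a homomorphism $\rho$ from the group of
the exterior to $G$.

Given an $X$-set $Y$ \cite[Section 3]{IIJO}, the regions are colored by
$Y$ as well, and the color of one region determines the others.
A crossing has the weight $\pm(y,q_1,q_2)$ according to its sign.
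Here $y$ is the color of the region from which both normals point away,
and $q_1,q_2$ are the colors of the under-arc and the over-arc facing
that region.
The sum $W(D;C)$ of the weights of a coloring $C$ is a $2$-cycle of a
complex $C_*(X)_Y$, in which $(y,q_1,q_2)=0$ if $q_1$ or $q_2$ has
$G$-component $1$ \cite[Sections 4 and 5]{IIJO}.
The multiset of the classes $[W(D;C)]$ is $\mathcal H(H)$, and the
multiset of their values under a $2$-cocycle $\theta$ is
$\Phi_\theta(H)$.
Grouping the colorings by $\rho$ gives $\mathcal H^{\rm hom}$ and
$\Phi_\theta^{\rm hom}$, and keeping one $\rho$ in each conjugacy class
gives $\mathcal H^{\rm conj}$ and $\Phi_\theta^{\rm conj}$.
We call these six the \textit{finite invariants} when $G$, $X$ and $Y$
are finite.
Passing to the mirror image $H^*$ negates their elements
\cite[Theorem 5.6]{IIJO}.

Until Section~\ref{sec:example}, $Y$ is a point and is omitted.
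A $2$-cocycle is then a map $\theta$ from $Q^2$ to an abelian group such
that
\begin{equation}\label{eq:cocycle}
\begin{aligned}
&\theta((x,g),(x,h))=0,\\
&\theta((x,gh),q)=\theta((x,g),q)+\theta((x,h),q),\\
&\theta(q,(x,gh))=\theta(q,(x,g))+\theta(q*(x,g),(x,h)),\\
&\theta(q_1,q_2)+\theta(q_1*q_2,q_3)
 =\theta(q_1,q_3)+\theta(q_1*q_3,q_2*q_3).
\end{aligned}
\end{equation}

We write $E$ for the exterior of $H$, and put
\[ \Sigma=\partial E,\quad \pi=\pi_1E,\quad P=\pi_1\Sigma,\quad
F=\pi_1H,\quad N=\ker(P\to F). \]
Primes indicate the corresponding objects for a handlebody-knot $H'$.

The following is a version of Joyce's augmented quandles \cite{Joyce}.
Let $r:\Gamma\to G$ be a homomorphism, $X$ a non-empty right
$\Gamma$-set, and $s_x:G\to\Gamma$ ($x\in X$) homomorphisms such that
\begin{equation}\label{eq:aug}
rs_x=\mathrm{id},\qquad x\,s_x(g)=x,\qquad
\gamma^{-1}s_x(g)\gamma=s_{x\gamma}(r(\gamma)^{-1}g\,r(\gamma)).
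\end{equation}
Then $x*^gy=x\,s_y(g)$ defines a $G$-family.
Every finite $G$-family arises in this way with $\Gamma$ finite: take
the subgroup of $\operatorname{Sym}(X)\times G$ generated by the
elements $s_y(g)=(\,\cdot*^gy,\,g)$.

\begin{lemma}\label{lem:colorings}
The $X$-colorings of $D$ correspond bijectively to the pairs
$(\varphi,x)$, where $\varphi:\pi\to\Gamma$ is a homomorphism, $x\in X$
is fixed by $\varphi(P)$, and $\varphi(N)\subset s_x(G)$.
\end{lemma}

\begin{proof}
Let $m_\alpha$ be the Wirtinger generator of an arc $\alpha$.
Given a coloring $\alpha\mapsto(x_\alpha,g_\alpha)$, put
$\varphi(m_\alpha)=s_{x_\alpha}(g_\alpha)$.
The crossing relations follow from \eqref{eq:aug}, and the vertex
relations hold because each $s_x$ is a homomorphism.
Consider the flat bundle over $E$ with fiber $X$ and holonomy $\varphi$.
The label $x_\alpha$ is fixed by $\varphi(m_\alpha)$, and changes by
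$\varphi(m_\beta)$ on passing under $\beta$.
Hence the labels form a flat section over $\Sigma$, which is the same as
a point $x$ fixed by $\varphi(P)$.

Conversely, a homomorphism and a flat section come from a coloring,
necessarily with $g_\alpha=r\varphi(m_\alpha)$, exactly when
$\varphi(m_\alpha)\in s_{x_\alpha}(G)$ for all $\alpha$.
This is equivalent to $\varphi(N)\subset s_x(G)$, since
$\gamma^{-1}s_x(G)\gamma=s_{x\gamma}(G)$ and the meridians of the edges
normally generate $N$ in $P$.
\end{proof}

\section{A cocycle}
\label{sec:cocycle}

A \textit{model} is a triple $(\Gamma,r,L)$, where $r$ is a retraction
of a group $\Gamma$ onto a subgroup $G$, and $L$ is a subgroup of
$\ker r$ which commutes with $G$ elementwise.
Put $B=GL\cong G\times L$ and $X=B\backslash\Gamma$.
Each $x\in X$ has a representative $k_x\in\ker r$, unique up to left
multiplication by $L$, and we fix one.
The homomorphisms $s_x(g)=k_x^{-1}gk_x$ satisfy \eqref{eq:aug}, so $X$
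is a $G$-family.

For $x\in X$ and $\gamma\in\Gamma$, let $\omega(x,\gamma)$ be the image
of $k_x\gamma k_{x\gamma}^{-1}\in B$ in the abelianization $L^\ab$.
Then
\begin{equation}\label{eq:omega}
\omega(x,\gamma\delta)=\omega(x,\gamma)+\omega(x\gamma,\delta),
\qquad\omega(x,s_x(g))=0.
\end{equation}
For a homomorphism $\lambda:G^\ab\otimes L^\ab\to\Z_n$, where
$\Z_n=\Z/n\Z$, we define
\[ \theta_\lambda((x,g),(y,h))
=\lambda\bigl([g]\otimes\omega(x,s_y(h))\bigr). \]
This combines the shape of Nosaka's cocycles \cite{Nosaka} with
Eisermann's way of reading a longitude by a cocycle \cite{Eisermann}.

Choose a maximal tree in the spine.
Let $m_i\in H_1(E)$ be the meridians of the remaining edges, and
$\ell_i\in H_1(H)$ the cycles which these edges determine.
We put
\[ \kappa=\sum_im_i\otimes\ell_i\in H_1(E)\otimes H_1(H). \]
The two bases are dual under the linking number.
Therefore a homeomorphism $(S^3,H)\to(S^3,H')$ sends $\kappa$ to
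$\kappa'$ or $-\kappa'$ according as it preserves or reverses the
orientation.

A homomorphism $\varphi:\pi\to\Gamma$ is \textit{admissible} if
$\varphi(P)\subset B$ and $\varphi(N)\subset G$.
It induces $r\varphi:\pi\to G$ and, through the projection $B\to L$, a
homomorphism $F\to L$.
Let $\varphi_*\kappa\in G^\ab\otimes L^\ab$ be the image of $\kappa$
under these maps.

\begin{lemma}\label{lem:value}
For a finite model, $\theta_\lambda$ is a $2$-cocycle, and
$\Phi_{\theta_\lambda}(H)$ consists of $\#X$ copies of the multiset
$\{\lambda(\varphi_*\kappa)\mid\varphi\text{ is admissible}\}$.
\end{lemma}

\begin{proof}
The first three equations of \eqref{eq:cocycle} follow from
\eqref{eq:omega} and bilinearity.
For $q_i=(x_i,g_i)$, both sides of the fourth equal
$\lambda([g_1]\otimes\omega(x_1,s_{x_2}(g_2)s_{x_3}(g_3)))$ by
\eqref{eq:aug} and \eqref{eq:omega}.

Consider a coloring $(\varphi,x)$.
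The class $[g_\alpha]=[r\varphi(m_e)]$ is constant along an edge $e$.
Let $x_e$ be the label at the start of $e$, and $l_e$ the product of the
generators $m_\beta^{\pm1}$ of the arcs under which $e$ passes.
By \eqref{eq:omega},
\[ \theta_\lambda(W(D;C))=\lambda\Bigl(\sum_e
[r\varphi(m_e)]\otimes\omega(x_e,\varphi(l_e))\Bigr). \]
The chain $\sum_em_e\otimes e$ is a cycle of the spine with coefficients
in $H_1(E)$, and hence equals $\sum_im_i\otimes\ell_i$.
The signed sum of the $\omega(x_e,\varphi(l_e))$ along $\ell_i$ is
$\omega(x,\varphi(p_i))$ for a lift $p_i\in P$ of $\ell_i$, which is the
image of $k_x\varphi(p_i)k_x^{-1}$ in $L^\ab$.
So the value is $\lambda((k_x\varphi k_x^{-1})_*\kappa)$.
For each fixed $x$, the map $k_x\varphi k_x^{-1}$ runs once over the
admissible homomorphisms by Lemma~\ref{lem:colorings}.
\end{proof}

\section{The peripheral system}
\label{sec:peripheral}

A hat denotes profinite completion, and maps of profinite groups are
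continuous.
Groups of compact $3$-manifolds are residually finite and good, the
latter meaning that completion does not change cohomology with finite
coefficient modules; see \cite{AFW}.
If $\Sigma$ is incompressible, then $P$ is separable in $\pi$ and
$\wh P\to\wh\pi$ is injective \cite[Corollary 6.20]{WilkesRel}.
We write $\overline N$ for the kernel of $\wh P\to\wh F$.

A finite graph of profinite groups is \textit{proper} if its vertex
groups inject into its profinite fundamental group.
This group then acts on the \textit{standard tree}, with the conjugates
of the vertex and edge groups as stabilizers \cite[Section 6.3]{Ribes}.
A subgroup which fixes two distinct vertices fixes an edge at each of
them \cite[Sections 2.1 and 4.1]{Ribes}.

\begin{lemma}\label{lem:elliptic}
Let a profinite group $A$ act on a profinite tree $\mathcal T$.
If every element of $A$ fixes a vertex, then $A$ fixes a vertex.
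\end{lemma}

\begin{proof}
An open normal subgroup $A_0$ is generated by its vertex stabilizers.
Hence $A_0\backslash\mathcal T$ is a profinite tree, and the finite
group $A/A_0$ fixes a vertex of it \cite[Section 4.1]{Ribes}.
The inverse limit of these compact sets of fixed vertices is non-empty.
\end{proof}

\begin{lemma}\label{lem:incompressible}
Suppose that $H$ has genus at least two and that $E$ is
$\partial$-irreducible.
If $\wh\pi\cong\wh\pi'$, then $H'$ has the same genus and $E'$ is
$\partial$-irreducible.
\end{lemma}

\begin{proof}
The genus is the rank of $H_1(E)$.
Consider $\varprojlim H^1(O;\Z_2)$, taken over the open subgroups $O$ of
$\wh\pi$ with the corestriction maps.
By Poincar\'e duality it is $\varprojlim H_2(E_O,\partial E_O;\Z_2)$,
taken over the finite covers.
We have $\varprojlim H_2(E_O;\Z_2)=0$ by goodness, and
$\varprojlim H_1(\partial E_O;\Z_2)=0$ because $\wh P$ injects.
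So the limit vanishes.

If $E'$ had a compressing disk, its lifts at the base point would define
an element of the corresponding limit for $\wh\pi'$.
This element is non-zero.
Indeed, the disk is either non-separating, or has non-separating lifts
in a double cover which is non-trivial on both sides of it.
\end{proof}

\begin{theorem}\label{thm:peripheral}
Suppose that $H$ has genus at least two and that $E$ is
$\partial$-irreducible.
Let $n\geq1$.
Suppose that $\Phi_\theta(H)=\Phi_\theta(H')$ for all finite
$G$-families and all $\Z_n$-valued $2$-cocycles.
Then $E'$ is $\partial$-irreducible, and there is an isomorphism
$f:\wh\pi\to\wh\pi'$ such that
\[ f(\wh P)=\wh P',\qquad f(\overline N)=\overline N',\qquad
f_*\kappa\equiv\kappa'\pmod n. \]
For $n=1$, where the hypothesis says that the numbers of colorings
agree, the converse also holds.
\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{lem:colorings}.
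A one-point family has $\#\operatorname{Hom}(\pi,G)$ colorings, so the
hypothesis gives $\wh\pi\cong\wh\pi'$ by \cite{DFPR}.
Hence Lemma~\ref{lem:incompressible} applies.

\textit{Step 1.}
Let $A$ be a copy of $\pi$, let $B=\pi\times F$, and embed $P$ in $B$ as
the graph $\Delta$ of the map $P\to F$.
Put
\[ U=A*_PB. \]
Let $r$ be the retraction of $U$ onto the factor $\pi$ of $B$ which
identifies $A$ with this factor and kills $F$.
Then $(U,r,F)$ is a model.
A \textit{morphism} of models is a homomorphism which commutes with the
retractions and maps the third term into the third term.
Since $P\to F$ is onto, restriction to $A$ identifies the morphisms from
$(U,r,F)$ to a model with the admissible homomorphisms.

A \textit{marking} of a model is an element of
$G^\ab\otimes L^\ab\otimes\Z_n$, and we mark $U$ by $\kappa$.
By Lemma~\ref{lem:value} and Fourier inversion, $U$ and $U'$ have
equally many marked morphisms to each finite marked model.
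We now argue as in \cite{DFPR}.
The image of a morphism is a marked submodel.
By induction on $\#\Gamma+\#L$, there are equally many marked morphisms
which are onto both $\Gamma$ and $L$.
Let $U_j$ be the intersection of the subgroups of index at most $j$ in
$U$.
It is invariant under $r$, so $U/U_j$ is a finite marked model.
This model is a quotient of $U'$, hence of $U'/U'_j$, and by symmetry
the two are isomorphic.
An inverse limit of such isomorphisms is an isomorphism
$\psi:\wh U\to\wh U'$ which respects the retractions, the closures of
$F$ and $F'$, and the markings.

The profinite amalgam $\wh U=\wh A\amalg_{\wh P}\wh B$ is proper.
To see this, let $F_0$ be a finite quotient of $F$.
For every sufficiently large finite quotient $G_0$ of $\pi$, the map
$P\to F_0$ factors through the image $P_0$ of $P$ in $G_0$.
Then $U$ maps onto the residually finite group
$G_0*_{P_0}(G_0\times F_0)$.
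It follows that $\psi$ maps $\wh B=\wh\pi\times\wh F$ onto $\wh B'$ by a
product $f\times\bar f$ of isomorphisms.

\textit{Step 2.}
We show that every element of $\psi(\wh A)$ is conjugate into $\wh A'$.
Let $\Omega$ be a finite $\wh U$-set, and take coefficients in the
permutation module $\Z_2[\Omega]$.
By goodness, $H^3(\wh A)=0$ and the cokernel of
$H^2(\wh A)\to H^2(\wh P)$ is $H^3(E,\Sigma)$.
The Mayer--Vietoris sequence \cite[Section 9.2]{RZbook} therefore gives
an exact sequence
\[ H^2(\wh U)\to H^2(\wh B)\to H^3(E,\Sigma)\to H^3(\wh U)
\to H^3(\wh B). \]
Thus the pair $(\wh U,\wh B)$ determines the dimension of
$H^3(E,\Sigma)\cong H_0(E)$, which is the number of $\wh A$-orbits in
$\Omega$.
So $\psi(\wh A)$ and $\wh A'$ have equally many orbits in every finite
$\wh U'$-set.

Let $A_1,A_2$ be their images in a finite quotient of $\wh U'$, and
$\chi_1,\chi_2$ the permutation characters on the cosets of $A_1,A_2$.
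Counting orbits in these two coset spaces gives
$\langle\chi_1,\chi_i\rangle=\langle\chi_2,\chi_i\rangle$ for $i=1,2$.
Hence $\chi_1=\chi_2$, and every element of $A_1$ is conjugate into
$A_2$.
The claim follows by compactness.

\textit{Step 3.}
By Lemma~\ref{lem:elliptic}, $\psi(\wh A)$ fixes a vertex $w$ of the
standard tree of $\wh U'$.
Let $v$ be the vertex corresponding to $\wh B'$.
If $w=v$, then $\wh A=\wh A\cap\wh B=\wh P$, which is impossible since
$H_1(E)$ and $H_1(\Sigma)$ have different ranks.
So $\psi(\wh\Delta)$ fixes two distinct vertices $v$ and $w$, and hence
an edge at $v$.
That is, it lies in a $\wh B'$-conjugate of $\wh\Delta'$.
The same holds for $\psi^{-1}$.
A closed subgroup of a profinite group is not properly contained in a
conjugate of itself, so the inclusions are equalities.
After conjugating in $\wh B'$, which does not affect $\kappa'$, the map
$f\times\bar f$ carries the graph of $\wh P\to\wh F$ onto the graph of
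$\wh P'\to\wh F'$.
This is the assertion.
\end{proof}

\section{Twists along annuli}
\label{sec:twists}

We use the following results.
All manifolds in them are compact and orientable.

\begin{itemize}
\item[(A)]
The JSJ decomposition of an irreducible $3$-manifold with incompressible
boundary gives a proper graph of the completed groups
\cite{WilkesJSJ,WZ10}.
For manifolds with empty or toral boundary, an isomorphism of the
completions which respects the peripheral subgroups induces an
equivariant isomorphism of the standard trees, and matches hyperbolic
pieces with hyperbolic pieces \cite{WZ17,WZ19}.
In the completed group of a hyperbolic piece, the closures of the cusp
groups form a malnormal family \cite[Lemma 4.5]{WZ17}.
\item[(B)]
An isomorphism between the completed groups of finite-volume hyperbolic
$3$-manifolds is induced, up to an inner automorphism, by a unique
isometry.
This is Xu's theorem \cite{Xu} together with Mostow--Prasad rigidity.
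\item[(C)]
Groups of $3$-manifolds and surfaces are conjugacy separable \cite{HWZ}.
As this applies to finite covers too, the centralizer of an element in
the completion is the closure of its discrete centralizer
\cite[Proposition 3.2 and Corollary 12.3]{Minasyan}.
\item[(D)]
Two oriented knots are equivalent if an isomorphism of their completed
groups preserves the meridian and the longitude \cite[Theorem A]{BS}.
\end{itemize}

The argument for the next lemma is adapted from \cite{BS}.

\begin{lemma}\label{lem:torus}
Let $V,V'$ be two solid tori or two exteriors of non-trivial knots, and
$h:\partial V\to\partial V'$ a homeomorphism.
Let $\gamma\in H_1(\partial V)$ be a primitive class which is
non-trivial in $\pi_1V$, and let $s\in\wh\Z$.
Define $\phi:\wh{\pi_1\partial V}\to\wh{\pi_1\partial V'}$ by
\[ \phi(z)=h_*(z+s\langle z,\gamma\rangle\gamma), \]
where $\langle\ ,\ \rangle$ is the intersection form.
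If $\phi$ extends to an isomorphism $\wh{\pi_1V}\to\wh{\pi_1V'}$, then
$s\in\Z$ and $\phi$ is induced by a homeomorphism $V\to V'$.
\end{lemma}

\begin{proof}
Suppose that $\phi(z)=uz'$ for integral classes $z,z'$ and a unit $u$ of
$\wh\Z$, and that $\langle z,\gamma\rangle\neq0$.
Pairing with $h_*\gamma$ gives
$\pm\langle z,\gamma\rangle=u\langle z',h_*\gamma\rangle$, so $u=\pm1$.
Then $s\langle z,\gamma\rangle\in\Z$, and hence $s\in\Z$.

We can take for $z$ a generator $\ell$ of the kernel of
$H_1(\partial V)\to H_1(V)$, unless $V$ is a knot exterior and
$\gamma=\pm\ell$.
In that case we use that the isomorphism matches the JSJ pieces
containing the boundaries, by (A); see also \cite[Section 4]{BS}.
If these are hyperbolic, $\phi$ is integral by (B) and malnormality.
If they are Seifert fibered, the closure of the fiber subgroup is
preserved \cite[Theorem 5.5]{WilkesSFS}.
The fiber of a torus knot exterior, a cable space or a composing space
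is not the longitude of the knot, so we can take it for $z$.

Thus $\phi$ is integral and $\phi(\ell)=\pm\ell'$, which settles the
case of solid tori.
For knot exteriors, the filling of $V'$ along the image of the meridian
has a group with trivial completion, and hence is simply connected.
By Property P \cite{KM}, $\phi$ preserves the meridian up to sign.
Now (D) applies after reversing or reflecting the second knot as needed.
\end{proof}

A \textit{page} of $E$ is an $I$-bundle $J\subset E$ over a compact
connected surface of negative Euler characteristic, such that
$J\cap\Sigma$ is the associated $\partial I$-bundle and the frontier of
$J$ consists of essential annuli.
For the rest of this section, $H$ and $H'$ have genus at least two, $E$
and $E'$ are $\partial$-irreducible, and $E$ has no page.
We fix an isomorphism $f:\wh\pi\to\wh\pi'$ with $f(\wh P)=\wh P'$.

Following Wilkes \cite{WilkesJSJ}, we pass to the double $M$ of $E$.
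For either handlebody-knot, let $\iota$ be the reflection of the double
and $\nu$ the folding map onto the exterior.
The double $Df:\wh{\pi_1M}\to\wh{\pi_1M'}$ of $f$ commutes with $\iota$
and satisfies $\nu\circ Df=f\circ\nu$.
We take the JSJ pieces of $M$ to be disjoint and permuted by $\iota$.
A piece is $\iota$-invariant exactly when it meets $\Sigma$.
Let $W$ be the intersection of $E$ with the union of the invariant
hyperbolic pieces.
We call the components of $W\cap\Sigma$ \textit{faces}.
The reflection is an isometry of these pieces, and the faces are totally
geodesic.

\begin{lemma}\label{lem:hyperbolic}
There is a homeomorphism $h:W\to W'$, taking faces to faces, such that
$f$ agrees with $h_*$ on the group of each component of $W$ up to
conjugation in $\wh\pi'$.
The complements of the faces in $\Sigma$ and $\Sigma'$ consist of
annuli.
\end{lemma}

\begin{proof}
Apply (A) to $Df$.
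The vertex groups are non-abelian and the edge groups are abelian, so a
vertex group fixes only one vertex of the standard tree.
Hence it is self-normalizing, and its conjugacy class determines the
piece.
The induced bijection of pieces therefore commutes with $\iota$.

Let $M_0$ be an invariant hyperbolic piece, and $M'_0$ the corresponding
piece.
We base their groups by paths in $\Sigma$ and $\Sigma'$, so that these
groups are $\iota$-invariant.
A conjugate of $Df$ restricts to an isomorphism
$\wh{\pi_1M_0}\to\wh{\pi_1M'_0}$.
Since the target is self-normalizing, this commutes with $\iota$ up to
an inner automorphism.
By (B), it is induced by an isometry $k$ with $k\iota=\iota k$.
Either $k$ or $\iota k$ maps $M_0\cap E$ onto $M'_0\cap E'$, and we let
$h$ be this map.
Applying $\nu$ gives the first assertion.

If a component of the intersection of $\Sigma$ with a Seifert piece had
negative Euler characteristic, it would be horizontal, and the half of
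that piece in $E$ would be a page.
So the complement of the faces in $\Sigma$ consists of annuli.
The complement of the faces in $\Sigma'$ has no disk component and has
Euler characteristic $\chi(\Sigma')-\chi(\Sigma)=0$.
Hence it also consists of annuli.
\end{proof}

Let $\alpha_1,\dots,\alpha_m$ be the complementary annuli in $\Sigma$.
Let $E_0$ be the union of $W$ and thin collars
$\alpha_j\times[0,\varepsilon]$.
It is connected, and its boundary consists of $\Sigma$ and tori.
Let $\tau_j$ be a Dehn twist of $E_0$ along the product of the core of
$\alpha_j$ with $[0,\varepsilon]$.
We use fundamental groupoids with one base point in each face, and take
the images under $h$ as base points of $E'$.
By continuity, $\tau^t=\prod_j\tau_j^{t_j}$ acts on the completed
groupoids of $\Sigma$ and $E_0$ for all $t\in\wh\Z^m$.

Choosing connecting paths in $\Sigma$ and $\Sigma'$, we extend $f$ to
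the completed groupoids of $E$ and $E'$ so that it matches those of
$\Sigma$ and $\Sigma'$.
We \textit{adjust} $f$ when we conjugate it at each base point by an
element of the completed group of $\Sigma'$ at that point.

\begin{lemma}\label{lem:twist}
The map $h$ extends to a homeomorphism $E_0\to E'_0$, and $f$ can be
adjusted so that $f=h\tau^t$ on all paths in $E_0$, for some
$t\in\wh\Z^m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hyperbolic}, there are elements
$u_x\in\wh{\pi_1}(E',h(x))$ such that $f(p)=u_x^{-1}h(p)u_y$ for every
path $p$ in $W$ from a base point $x$ to a base point $y$.
We claim that $u=u_x$ lies in $\wh P'$, based at $h(x)$.
Let $a$ be a non-peripheral loop in the face containing $h(x)$.
Then $a$ and $u^{-1}au$ both lie in $\wh P'$, so they are fixed by
$\iota$.
Hence $\iota(u)u^{-1}$ commutes with $a$.
The centralizer of $a$ in $\pi_1M'$ is generated by a closed geodesic
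lying in that face.
By (C), $\iota(u)u^{-1}\in\wh P'$.
The map $\nu$ kills this element and is the identity on $\wh P'$.
Therefore $u=\iota(u)\in\wh\pi'\cap\iota(\wh\pi')=\wh P'$.
We can thus adjust $f$ so that $f=h$ on paths in $W$.

Let $e_j$ be a path in $\Sigma$ between base points which crosses
$\alpha_j$ once and otherwise stays in faces.
The two boundary circles of $\alpha_j$ give loops $a_j,b_j$ in the faces
with $a_je_j=e_jb_j$.
Then
\[ h(a_j)f(e_j)=f(e_j)h(b_j). \]
By (C), the loops $h(a_j)$ and $h(b_j)$ are freely homotopic in
$\Sigma'$.
The corresponding circles are disjoint, so they cobound an annulus with
compatible orientations.
This annulus contains no face, and is one of the complementary annuli.
Hence $h$ extends over $\alpha_j$ and its collar, and we obtain a
homeomorphism $E_0\to E'_0$.

Now $f(e_j)h(e_j)^{-1}$ centralizes $h(a_j)$ in the completed surface
group, so it is a profinite power of $h(a_j)$ by (C).
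That is, $f(e_j)=h\tau_j^{t_j}(e_j)$ for some $t_j\in\wh\Z$.
The paths in $W$ and the $e_j$ generate the groupoid of $E_0$.
\end{proof}

Each boundary torus $T$ of $E_0$ separates $S^3$.
The side $V_T$ away from $E_0$ is a solid torus or a non-trivial knot
exterior, and $E$ is the union of $E_0$ and the $V_T$.
The cores of the annuli $\alpha_j\times\{\varepsilon\}$ lying on $T$
are parallel to one curve $\gamma$, which is non-trivial in $\pi$.
So $h\tau^t$ induces on $T$ the map
\[ \phi_T(z)=h_*(z+s_T(t)\langle z,\gamma\rangle\gamma), \]
where $s_T(t)$ is a signed sum of the corresponding $t_j$.
If there is no such annulus, then $s_T=0$ and $\gamma$ is an arbitrary
primitive class.

\begin{lemma}\label{lem:extend}
For each $T$, we have $s_T(t)\in\Z$, and $\phi_T$ is induced by a
homeomorphism $V_T\to V_{h(T)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torus}, it suffices to extend $\phi_T$ to an
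isomorphism of the completed groups of $V_T$ and $V_{h(T)}$.

Suppose first that $T$ contains none of the annuli.
Then $T$ is a boundary torus of an invariant hyperbolic piece $M_0$, and
$V_T$ is a branch of the JSJ graph of $M$.
By (A), a conjugate of $Df$ maps the completed groups of $M_0$, $T$ and
$V_T$ simultaneously onto those of $M'_0$, a boundary torus of $M'_0$,
and the branch behind this torus.
On the first group it is $k_*$ followed by an inner automorphism, where
$k$ is the isometry above.
By malnormality, the torus is $k(T)$ and the map on its group is $k_*$.
Composing with $\nu$ gives the required extension.

Suppose next that $T$ contains some of the annuli.
Then $V_T$ with the adjacent collars is a component of the closure of
$E\setminus W$.
Its group is a vertex group of the splitting of $\pi$ along the frontier
annuli of $W$, whose completion is proper by (A).
The image of $\wh{\pi_1T}$ in $\wh\pi$ is isomorphic to $\wh\Z$ if $V_T$
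is a solid torus and to $\wh\Z^2$ otherwise.
By Lemma~\ref{lem:twist}, $f$ maps it onto the corresponding group for
$h(T)$, by means of $\phi_T$.
So $V_T$ and $V_{h(T)}$ are of the same kind, and for solid tori we are
done.

If $V_T$ is a knot exterior, the double of this component corresponds to
an invariant component of the JSJ graph of $M$ with its invariant
hyperbolic vertices removed.
By (A), $Df$ maps its completed group to a conjugate of that of such a
component for $M'$.
Applying $\nu$, we see that $f(\wh{\pi_1V_T})$ is a vertex stabilizer in
the standard tree for the frontier annuli of $W'$.
It contains $\wh{\pi_1h(T)}\cong\wh\Z^2$, which fixes only one vertex
because the edge groups are procyclic.
Hence $f(\wh{\pi_1V_T})=\wh{\pi_1V_{h(T)}}$.
\end{proof}

\section{A complete invariant}
\label{sec:complete}

It remains to replace the profinite twists by ordinary ones without
losing the meridians.

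\begin{lemma}\label{lem:equations}
Let $F$ be a free group of finite rank.
Consider finitely many equations of the form
\[ u_0a_1^{t_{j_1}}u_1\cdots a_k^{t_{j_k}}u_k=1\qquad(u_i,a_i\in F) \]
in the unknown $t=(t_1,\dots,t_m)$.
Let $\Lambda$ be a coset of a subgroup of $\Z^m$.
If the system, read in $\wh F$, has a solution in the closure of
$\Lambda$ in $\wh\Z^m$, then it has a solution in $\Lambda$.
\end{lemma}

\begin{proof}
Replacing $\Lambda$ by its image under a linear map, we may assume that
each unknown occurs exactly once in the system.
Let $\mathcal S\subset\wh\Z^m$ be the closed set of solutions, and put
$\mathcal S_0=\mathcal S\cap\Z^m$.
When the exponents run over fixed residue classes modulo an integer, the
left side of an equation runs over a translate of a product of cyclic
subgroups.
Such a product is closed in the profinite topology of $F$ by the theorem
of Ribes and Zalesskii \cite{RZ}.
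Hence $\mathcal S_0$ is dense in $\mathcal S$.

The words representing $1$ in $F$ form a context-free language.
Parikh's theorem \cite{Parikh}, applied for each choice of signs of the
exponents, shows that $\mathcal S_0$ is a finite union of sets
$v+\mathbb Nv_1+\dots+\mathbb Nv_l$.
Such a set has the same closure as the coset $v+\Z v_1+\dots+\Z v_l$,
which is therefore contained in $\mathcal S_0$.
The closure of $\Lambda$ meets the closure of one of these finitely many
cosets.
Since subgroups of $\Z^m$ are closed in its profinite topology,
$\Lambda$ meets that coset.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a handlebody-knot of genus at least two whose exterior is
$\partial$-irreducible and has no page.
Let $H'$ be any handlebody-knot, and fix an integer $n\geq3$.
\begin{itemize}
\item[(1)]
$H'$ is equivalent to $H$ or $H^*$ if and only if $H$ and $H'$ have the
same number of colorings for every finite group $G$ and every finite
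$G$-family of quandles.
\item[(2)]
$H'$ is equivalent to $H$ if and only if
$\Phi_\theta(H)=\Phi_\theta(H')$ for every such family and every
$\Z_n$-valued $2$-cocycle $\theta$ with the one-point $X$-set.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are necessary by \cite[Theorems 5.5 and 5.6]{IIJO}.
For sufficiency, we put $n=1$ in case (1).
Take $f$ from Theorem~\ref{thm:peripheral}, and $h,t$ from
Lemma~\ref{lem:twist}.
Adjusting $f$ does not affect the conclusions of
Theorem~\ref{thm:peripheral}.
Put
\[ \Lambda=\{v\in\Z^m\mid v\equiv t\ (\mathrm{mod}\ n),\
s_T(v)=s_T(t)\text{ for all }T\}. \]
The $s_T(t)$ are integers by Lemma~\ref{lem:extend}, and the forms $s_T$
have coefficients $\pm1$ on disjoint sets of variables.
So $\Lambda$ is a coset whose closure contains $t$.

Let $\mu_1,\dots,\mu_g$ be the boundaries of a complete system of
meridian disks of $H$.
Since $f(\overline N)=\overline N'$, each $h\tau^t(\mu_i)$ is trivial in
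$\wh F'$.
Writing $\mu_i$ as a product of paths in faces and the $e_j^{\pm1}$, we
see that these are equations as in Lemma~\ref{lem:equations}.
Let $v\in\Lambda$ be a solution.
By Dehn's lemma, the curves $h\tau^v(\mu_i)$ bound a complete system of
disks in $H'$, so the homeomorphism $h\tau^v:E_0\to E'_0$ extends over
$H$.
It induces $\phi_T$ on each torus $T$, so it extends over $V_T$ by
Lemma~\ref{lem:extend}.
We obtain a homeomorphism $\Psi:(S^3,H)\to(S^3,H')$, which proves (1).

Since $v\equiv t\pmod n$, the maps $\Psi$ and $f$ agree on
$H_1(\Sigma;\Z_n)$, and hence on its quotients $H_1(E;\Z_n)$ and
$H_1(H;\Z_n)$.
Thus $\Psi_*\kappa\equiv\kappa'\pmod n$.
For $n\geq3$ we have $\kappa'\not\equiv-\kappa'$, so $\Psi$ preserves
the orientation.
\end{proof}

Taking $H'=H^*$ and $n=3$, we find that the chirality test of
\cite{IIJO} always succeeds in this class.

\begin{corollary}
A handlebody-knot $H$ as in Theorem~\ref{thm:main} is chiral if and only
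if there are a finite $G$-family and a $\Z_3$-valued $2$-cocycle
$\theta$ such that $1$ and $2$ have different multiplicities in
$\Phi_\theta(H)$.
\end{corollary}

\section{A counterexample}
\label{sec:example}

In this section, we show that a page can hide chirality.
The idea that a sufficiently semisimple state sum is insensitive to
stabilization is familiar in dimension four \cite{Reutter}.
We apply it to the base surface of a page.

We now allow any finite $X$-set $Y$.
For an $\mathbb R/\Z$-valued $2$-cocycle $\theta$, put
\[ Z_\theta(H)=\sum_C\exp\bigl(2\pi\sqrt{-1}\,\theta(W(D;C))\bigr). \]

\begin{lemma}\label{lem:sums}
If $Z_\theta(H)=Z_\theta(H')$ for all finite $G,X,Y$ and all $\theta$,
then all finite invariants of $H$ and $H'$ agree.
\end{lemma}

\begin{proof}
Fix $G,X,Y$.
Let $z_\theta(\rho)$ be the part of the sum coming from the colorings
over $\rho:\pi\to G$.
Every character of $H_2(X)_Y$ is given by a cocycle, so the vector
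$z(\rho)=(z_\theta(\rho))_\theta$ determines the multiset of homology
classes of these colorings.
A product $z_{\theta_1}(\rho)\cdots z_{\theta_k}(\rho)$ is the
corresponding sum for the $G$-family $X^k$, the $X^k$-set $Y^k$, and the
sum of the pull-backs of the $\theta_i$.
Hence $\sum_\rho p(z(\rho))$ is the same for $H$ and $H'$ for every
polynomial $p$.
This determines the finite multiset of the vectors $z(\rho)$, and so
$\mathcal H^{\rm hom}$.

For the sum over conjugacy classes, we have
\[ \sum_{[\rho]}p(z(\rho))=\frac1{\#G}\sum_{g\in G}\
\sum_{\rho:\pi\to C_G(g)}p(z(\rho)), \]
where $C_G(g)$ is the centralizer.
Since $X$ is a $C_G(g)$-family by restriction, $\mathcal H^{\rm conj}$
is determined as well.
The other four invariants are derived from these two.
\end{proof}

The \textit{clasp} $\mathsf T$ is the following tangle.
It has two vertical strands and a Hopf link between them, and each
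component of the Hopf link is joined to the nearer strand by a short
edge.
Given a box in which a diagram of $H$ consists of two parallel arcs, let
$H(k)$ be the handlebody-knot obtained by inserting $k$ clasps there.

\begin{lemma}\label{lem:clasp}
If $H(k)$ and $H'(k)$ are equivalent for all sufficiently large $k$,
then all finite invariants of $H$ and $H'$ agree.
\end{lemma}

\begin{proof}
Fix finite $G,X,Y$ and a cocycle $\theta$.
A trivalent tangle with $a$ lower and $b$ upper ends defines a linear
map $Z:\mathbb C[Y\times Q^a]\to\mathbb C[Y\times Q^b]$.
Its entries are the sums $Z_\theta$ with prescribed colors on the
leftmost region and on the ends, read with normals pointing to the
right.
Stacking corresponds to composition.
The proofs of \cite[Lemmas 3.3, 5.2 and 5.4]{IIJO} are local, so $Z$ is
invariant under isotopies and IH-moves inside the box and does not
depend on the orientations of edges.
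Reflection in a horizontal line preserves colorings and negates weights,
so it replaces $Z$ by its Hermitian adjoint.

Let $\mathsf B$ be the following tangle with two lower and three upper
ends.
From the right one of two vertical strands, a third strand branches off
and runs up between them.
A small meridian circle of this middle strand is joined to the left
strand by a short edge.
When we put the reflection of $\mathsf B$ on top of $\mathsf B$, the
middle strand closes up to a handle on the right strand, encircled by
two parallel handles on the left strand.
Sliding one of these over the other gives $\mathsf T$ with an additional
small trivial loop.
Such a loop multiplies $Z$ by $\#G$.
Hence
\[ Z(\mathsf B)^*Z(\mathsf B)=\#G\cdot Z(\mathsf T). \]

Consider the colorings of $\mathsf B$ with given lower colors in which
the middle strand has $G$-component $1$.
There are $\#G$ of them, one for each $G$-component of the circle.
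They have zero weights, and leave the colors of the outer strands
unchanged.
Define a linear map $R$ by sending $(y,q_1,(x,g),q_2)$ to $(y,q_1,q_2)$
if $g=1$ and to $0$ otherwise.
Then $R\,Z(\mathsf B)=\#G\cdot\mathrm{id}$.
So $Z(\mathsf B)$ is injective, and $Z(\mathsf T)$ is invertible.

The parts of the diagrams outside the boxes give linear functionals
$l,l'$ such that $Z_\theta(H(k))=l(Z(\mathsf T)^k)$ and
$Z_\theta(H'(k))=l'(Z(\mathsf T)^k)$ for all $k\geq0$.
By the Cayley--Hamilton theorem, the identity is a linear combination of
arbitrarily high powers of the invertible matrix $Z(\mathsf T)$.
Hence $Z_\theta(H)=Z_\theta(H')$, and Lemma~\ref{lem:sums} applies.
\end{proof}

Let $K$ be a non-trivial amphichiral two-bridge knot, such as the
figure-eight knot, and let $d\geq5$ be its determinant.
Let $V=D^2\times S^1\subset\mathbb C^2$ parametrize a tubular
neighborhood of $K$ with the preferred framing, and let $E(K)$ be the
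exterior.
Since $K$ is also invertible, there is an orientation-reversing
homeomorphism $\sigma$ of $S^3$ with $\sigma(z,w)=(\bar z,-w)$ on $V$.

Let $S\subset E(K)$ be the four-holed sphere cut from a bridge sphere,
and $J=S\times I$ a regular neighborhood of it.
The closure of $\partial V\setminus J$ consists of meridional annuli
$A_1,\dots,A_4$ in cyclic order, and we arrange that
$\sigma(A_j)=A_{j+2}$.
The closure of $E(K)\setminus J$ consists of two rational tangle
exteriors $C^+\supset A_1\cup A_3$ and $C^-\supset A_2\cup A_4$.
Each is obtained from collars of its two annuli by adding one
$1$-handle.

Add a small handle to a meridian disk of $V$ bounded by the core of
$A_1$.
Let $B_1\subset V$ be a regular neighborhood of this once-punctured
torus, with $B_1\cap\partial V=A_1$.
Let $B_2\subset V$ be a thin collar of $A_2$, and put $B_3=\sigma(B_1)$
and $B_4=\sigma(B_2)$.
The closure of $V\setminus\bigcup B_j$ has two components, which are
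exchanged by $\sigma$.
In the one adjacent to $B_2$, choose an arc $\beta$ from $B_1$ to $B_2$
whose exterior $O$ in that component is irreducible,
$\partial$-irreducible, anannular and atoroidal.
Such an arc exists by Myers \cite[Theorem 1.1]{Myers}.
Writing $N(\beta)$ for its neighborhood, we define
\[ H_K=C^+\cup C^-\cup B_1\cup B_2\cup B_3\cup B_4
\cup N(\beta)\cup\sigma(N(\beta)). \]
This is connected, and is obtained from handlebodies of genera $2,1,2,1$
by adding four $1$-handles.
So $H_K$ is a handlebody-knot of genus seven, with exterior
$O\cup J\cup\sigma(O)$.

\begin{lemma}\label{lem:chiral}
The exterior of $H_K$ is $\partial$-irreducible and atoroidal, and $J$
is its characteristic submanifold.
The handlebody-knot $H_K$ is chiral, and it determines $d$.
\end{lemma}

\begin{proof}
The manifold $O$ is hyperbolic with totally geodesic boundary.
The two annuli of $O\cap J$ cut $\partial O$ into a once-punctured torus
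and a thrice-punctured torus.
The double of $O$ along these two surfaces is therefore the exterior of
two disjoint simple closed geodesics in a closed hyperbolic manifold,
and is hyperbolic \cite{Kojima}.
Two copies of it and $S\times S^1$ form the JSJ decomposition of the
double of the exterior of $H_K$, which is thus irreducible.
The first assertion follows.

Put $S^\pm=J\cap C^\pm$.
The boundary circles of $S^+$ are null-homologous in $H_K$, and those of
$S^-$ are not.
So a homeomorphism $\Psi$ of $(S^3,H_K)$ can be isotoped to preserve $J$
and each of $S^\pm$.
The groups of $C^\pm$ inject into $\pi_1H_K$.
Hence exactly one isotopy class of essential simple closed curves on
$S^\pm$ is null-homotopic in $H_K$, namely the slope of the rational
tangle.
As slopes on $S$, these are given by primitive vectors
$u^+,u^-\in\Z^2$ with $|\det(u^+,u^-)|=d$.
Thus $H_K$ determines $d$.

If $\Psi$ reverses the orientation of $S^3$, it reverses those of
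$S^\pm$.
It then acts on the slopes of $S$ by an integral matrix $\Theta$ of
determinant $-1$ which preserves both slopes.
Replacing $\Theta$ by $-\Theta$ if necessary, we have
$\Theta u^\pm=\pm u^\pm$.
For every $w\in\Z^2$,
\[ 2w=(w+\Theta w)+(w-\Theta w)\in\Z u^++\Z u^-. \]
So $d$ divides $4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:example}
There are infinitely many chiral handlebody-knots $H$ of genus seven,
with $\partial$-irreducible atoroidal exteriors, such that $H$ and $H^*$
have the same invariants
\[ \mathcal H,\quad\Phi_\theta,\quad\mathcal H^{\rm hom},\quad
\Phi_\theta^{\rm hom},\quad\mathcal H^{\rm conj},\quad
\Phi_\theta^{\rm conj} \]
for every finite group $G$, every finite $G$-family $X$, every finite
$X$-set and every $2$-cocycle $\theta$.
\end{theorem}

\begin{proof}
The two-bridge knots of type $(q^2+1,q)$ with $q\geq2$ even are
amphichiral.
By Lemma~\ref{lem:chiral}, they give infinitely many chiral
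handlebody-knots $H=H_K$.
Since $H\cap V$ is $\sigma$-invariant, the mirror image $H'=\sigma(H)$
is obtained by the same construction with $\sigma(S)$ in place of $S$.

Both $S$ and $\sigma(S)$ are Heegaard surfaces of genus zero for the
sutured manifold $(E(K);A_1\cup A_3,A_2\cup A_4)$.
By the Reidemeister--Singer theorem for sutured manifolds
\cite[Proposition 2.15]{Juhasz}, in its embedded form
\cite[Section 2]{JTZ}, their $k$-fold stabilizations are isotopic
relative to the boundary for all large $k$.

A stabilization of $S$ adds one $1$-handle to $C^+$ and one to $C^-$.
The two handles lie near a fiber of $J$ and are hooked together once.
We may choose the spine of $H$ so that this fiber extends radially to an
arc joining two interior points of edges.
A neighborhood of that arc is a box meeting the spine in two parallel
arcs, and $k$ stabilizations turn $H$ into $H(k)$.
The same holds for $\sigma(S)$ and $H'$.
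Hence $H(k)$ and $H'(k)$ are equivalent for all large $k$, and
Lemma~\ref{lem:clasp} completes the proof.
\end{proof}

\end{document}
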